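\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Orb}{\operatorname{Orb}_{\tau}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{\mathcal V}

\title{On large prime factors in the orbits of the Ramanujan $\tau$--function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Lehmer conjecture, Luca, Mabaso and St\u anic\u a showed that if $n,|\tau(n)|,\ldots,|\tau^{(k)}(n)|$ are distinct, then one of them has a prime factor exceeding $\log(k/2)$. Under the same hypothesis, we raise this bound to $\gg(\log k)^{18/11-\varepsilon}$, uniformly in $n$. The main ingredient is an unconditional count of the integer points very close to the curves $x=\kappa y^{11/2}$. If the $abc$-conjecture is also assumed, we obtain a bound exponential in $k$.
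\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's function $\tau$ is defined by
$$
\sum_{n\ge1}\tau(n)q^n=q\prod_{m\ge1}(1-q^m)^{24}\qquad(|q|<1).
$$
It is multiplicative, and $\tau(n)$ is odd exactly when $n$ is an odd square. On the powers of a prime $p$ it satisfies
\begin{equation}\label{eq:rec}
\tau(p^{a+2})=\tau(p)\tau(p^{a+1})-p^{11}\tau(p^a),\qquad\text{so that}\qquad
\tau(p^a)=\frac{\alpha_p^{a+1}-\beta_p^{a+1}}{\alpha_p-\beta_p},
\end{equation}
where $\alpha_p+\beta_p=\tau(p)$ and $\alpha_p\beta_p=p^{11}$. Deligne's bound $|\tau(p)|<2p^{11/2}$ gives $|\alpha_p|=|\beta_p|=p^{11/2}$. The Lehmer conjecture asserts that $\tau$ never vanishes.

The iterates of $\tau$ were studied by Luca, Mabaso and St\u anic\u a \cite{LMS}. Given a positive integer $n$, put $n_0:=n$ and $n_{j+1}:=|\tau(n_j)|$, with $\tau(0):=0$. Write $P(m)$ for the largest prime factor of a nonzero integer $m$, with $P(\pm1):=1$, and set
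$$
\Orb(n,k):=\{n_0,n_1,\ldots,n_k\},\qquad P(\Orb(n,k)):=\max_{0\le j\le k}P(n_j).
$$
Two lower bounds for prime factors of iterates are proved in \cite{LMS}, both under the Lehmer conjecture. For even $n$, Proposition 1 there gives $P(n_k)\ge3^{k-1}+2$, which for large $k$ is sharpened by a theorem of Stewart \cite{Stew}. For arbitrary $n$, Proposition 4 there gives
\begin{equation}\label{eq:old}
P(\Orb(n,k))>\log(k/2)\qquad\text{whenever}\qquad\#\Orb(n,k)=k+1.
\end{equation}
The gap between the two comes from orbits which might stay among the odd squares for a long time. We know of no improvement of \eqref{eq:old}, and our aim is to give one. We first note that the Lehmer conjecture cannot be dropped from a bound of this kind.

\begin{lemma}\label{lem:lehmer}
Suppose that $\tau(p)=0$ for a prime $p$. Then for every $k\ge1$ there is an $n$ such that $\Orb(n,k)$ consists of $k+1$ distinct powers of $p$.
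\end{lemma}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume the Lehmer conjecture, and let $0<\varepsilon<1$. There is a constant $c=c(\varepsilon)>0$ such that the following hold for all positive integers $n$ and $k$.
\begin{itemize}
\item[(i)] If $\#\Orb(n,k)=k+1$, then
$$
P(\Orb(n,k))\ge c\,(\log k)^{18/11-\varepsilon}.
$$
\item[(ii)] Whether or not the iterates are distinct,
$$
P(\Orb(n,k))\ge\min\bigl\{e^{ck},\ c\,(\log n)^{18/11-\varepsilon}\bigr\}.
$$
\end{itemize}
\end{theorem}

Letting $k\to\infty$ in (ii), we see that every $n$ whose entire orbit is free of primes larger than $z$ satisfies $\log n\ll_\varepsilon z^{11/18+\varepsilon}$. This applies in particular to the members of a cycle.

The proof isolates the prime powers on which $\tau$ fails to expand. Let $0<\eta\le1/6$. We call $p^a$ \emph{$\eta$-deficient} if $p$ is an odd prime, $a\ge2$ is even and $|\tau(p^a)|<p^{(1+\eta)a}$. Put
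$$
W_\eta(z):=\sum_{\substack{p^a\ \eta\text{-deficient}\\ p\le z}}\log p^a .
$$
This sum controls the size of any integer whose iterates avoid large primes for a while.

\begin{proposition}\label{prop:transfer}
Assume the Lehmer conjecture. There is a constant $C_\eta>0$ such that if $z\ge2$, $k\ge C_\eta\log z$ and $P(\Orb(n,k))\le z$, then $\log n\le3W_\eta(z)/\eta$.
\end{proposition}

The next two propositions are unconditional.

\begin{proposition}\label{prop:deficient}
For every $\varepsilon>0$ and $z\ge2$ we have $W_\eta(z)\ll_{\eta,\varepsilon}z^{11/(18-6\eta)+\varepsilon}$.
\end{proposition}

Since $\tau(p^2)=\tau(p)^2-p^{11}$, a deficient $p^2$ yields a square which is extremely close to an eleventh power. We count such coincidences using nothing about $\tau(p)$ except that it is an integer.

\begin{proposition}\label{prop:count}
Let $\kappa>0$, $17/2\le\omega\le9$ and $\varepsilon>0$. The number of pairs of positive integers $(x,y)$ with
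$$
y\le Y\qquad\text{and}\qquad\left|\frac{x}{\kappa y^{11/2}}-1\right|\le y^{-\omega}
$$
is $O_{\kappa,\omega,\varepsilon}\bigl(Y^{11/(2\omega)+\varepsilon}\bigr)$.
\end{proposition}

One would like the bound in Theorem \ref{thm:main}(i) to be exponential in $k$, as it is for even $n$. We have not proved this under the Lehmer conjecture alone, but we do obtain it with the $abc$-conjecture.

\begin{proposition}\label{prop:abc}
Assume the Lehmer conjecture and the $abc$-conjecture. There is an absolute constant $c>0$ such that $P(\Orb(n,k))\ge e^{ck}$ whenever $\#\Orb(n,k)=k+1$.
\end{proposition}

Three ideas in our argument come from \cite{LMS}: the tripling of the exponent of $2$ along an orbit, the use of primitive divisors, and the expansion of odd squares under $\tau$, which is obtained there from Baker's method and the $abc$-conjecture. Bennett, Gherga, Patel and Siksek \cite{BGPS} bounded $P(\tau(m))$ from below for individual odd values $\tau(m)$. Their bound is of triple logarithmic size in $m$ and does not improve \eqref{eq:old}. Counting problems related to Proposition~\ref{prop:count} are treated under the $abc$-conjecture in \cite{Axiom}, and small values of $|x^3-y^2|$ were studied by Elkies \cite{Elk}. Our proof of Proposition~\ref{prop:count} rests on the determinant method of Bombieri and Pila \cite{BP}, in the $\ell$-adic and approximate forms due to Heath-Brown \cite{HB1,HB2}; see also \cite{AM}. Its last step, in which short intervals are merged, is in the spirit of the major arcs of Huxley and Sargos \cite{HS}.

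\section{Proofs}

\subsection{Proof of Lemma \ref{lem:lehmer}}

By \eqref{eq:rec}, $|\tau(p^{2b})|=p^{11b}$ for all $b\ge0$. For $n=p^{2^k}$ we therefore have $n_j=p^{11^j2^{k-j}}$ for $0\le j\le k$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

We deduce the theorem from Propositions \ref{prop:transfer} and \ref{prop:deficient}. We may assume that $n>1$, so that $z:=P(\Orb(n,k))\ge2$. Define $\vartheta$ by $1/\vartheta=18/11-\varepsilon$. Since $\vartheta>11/18$, Proposition~\ref{prop:deficient} allows us to fix $\eta$ with $W_\eta(z)\ll_\varepsilon z^{\vartheta}$. By Proposition~\ref{prop:transfer}, either $k<C_\eta\log z$ or $\log n\ll_\varepsilon z^\vartheta$. This proves (ii).

Now suppose that $n_0,\ldots,n_k$ are distinct, and put $K:=\lceil C_\eta\log z\rceil$. For $0\le j\le k-K$ we have $P(\Orb(n_j,K))\le z$, so $n_j\le\exp(3W_\eta(z)/\eta)$ by Proposition~\ref{prop:transfer}. These $n_j$ are distinct positive integers, and hence
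\begin{equation}\label{eq:length}
k<\lceil C_\eta\log z\rceil+\exp\bigl(3W_\eta(z)/\eta\bigr).
\end{equation}
This holds trivially if $k<K$. Thus $\log k\ll_\varepsilon z^\vartheta$, which proves (i).
\qed

\subsection{Proof of Proposition \ref{prop:transfer}}

We write $\nu_p$ for the $p$-adic valuation. The following lemma is standard; see \cite{BGPS,LMS}.

\begin{lemma}\label{lem:primitive}
If $\tau(p)\ne0$, then $\nu_p(\tau(p))\le5$, and $P(\tau(p^a))\ge a$ for all $a\ge30$.
\end{lemma}

\begin{proof}
Put $\lambda:=\nu_p(\tau(p))$. The inequality $\lambda\le5$ follows from Deligne's bound when $p\ge5$, and from $\tau(2)=-24$ and $\tau(3)=252$ otherwise. Hence $\alpha_p/\beta_p+\beta_p/\alpha_p+2=\tau(p)^2/p^{11}$ is not an integer, and $\alpha_p/\beta_p$ is not a root of unity. The sum and the product of $\alpha_p/p^\lambda$ and $\beta_p/p^\lambda$ are coprime nonzero integers. Thus $\tau(p^a)/p^{\lambda a}$ is the term of index $a+1$ of a Lucas sequence. By the theorem of Bilu, Hanrot and Voutier \cite{BHV}, a term of index $m>30$ has a primitive prime factor. Such a prime is congruent to $\pm1$ modulo $m$, so it is at least $m-1$.
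\end{proof}

Put $A:=\max\{z,30\}$. Let $r$ and $s$ be the least positive integers with
$$
3^r>A\qquad\text{and}\qquad(1+\eta/2)^s\log2>2Az.
$$
We choose $C_\eta$ so that $r+s+1\le C_\eta\log z$ for all $z\ge2$. Then $r+s<k$.

If $j<k$ and $p^a\,\|\,n_j$, then $\tau(p^a)$ divides the nonzero integer $n_{j+1}$. Lemma \ref{lem:primitive} gives $a\le A$. By Chebyshev's bound,
\begin{equation}\label{eq:ceiling}
\log n_j\le A\sum_{p\le z}\log p\le2Az\qquad(j<k).
\end{equation}
From $\tau(2)=-24$ and \eqref{eq:rec} we get $2^{3a}\mid\tau(2^a)$, so $\nu_2(n_{j+1})\ge3\nu_2(n_j)$. If $n_j$ were even for some $j\le s$, then $\nu_2(n_{j+r})\ge3^r>A$ with $j+r<k$, which we have just excluded. So $n_0,\ldots,n_s$ are odd, and therefore $n_0,\ldots,n_{s-1}$ are odd squares.

Let $j<s$ and $W:=W_\eta(z)$. The product of the $\eta$-deficient prime powers $p^a\,\|\,n_j$ is at most $e^W$, and $|\tau(p^a)|\ge1$ for each of them. Every other $p^a\,\|\,n_j$ satisfies $|\tau(p^a)|\ge p^{(1+\eta)a}$. Hence
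$$
\log n_{j+1}\ge(1+\eta)(\log n_j-W).
$$
If $\log n_j>3W/\eta$, the right-hand side is at least $(1+\eta)(1-\eta/3)\log n_j\ge(1+\eta/2)\log n_j$. So, if $\log n>3W/\eta$, then $n\ge2$ and induction gives
$$
\log n_s\ge(1+\eta/2)^s\log2>2Az,
$$
contrary to \eqref{eq:ceiling}.
\qed

\subsection{Proof of Proposition \ref{prop:deficient}}

We first bound the exponents, following \cite[Lemma 2]{LMS}.

\begin{lemma}\label{lem:baker}
There is an absolute constant $a_0$ such that every $\eta$-deficient $p^a$ has $a\le a_0$.
\end{lemma}

\begin{proof}
We use the following consequence of Baker's theory \cite{BW}, in which $h$ is the absolute logarithmic height. There is an absolute constant $C$ such that
$$
\log|\gamma^m-1|\ge-C(1+h(\gamma))\log m
$$
whenever $\gamma$ is algebraic of degree at most $2$, $|\gamma|=1$, $m\ge3$ and $\gamma^m\ne1$. Take $\gamma=\alpha_p/\beta_p$ and $m=a+1$. Then $h(\gamma)\le11\log p$, and $\gamma^m\ne1$ because $\tau(p^a)$ is odd. By \eqref{eq:rec}, $|\tau(p^a)|\ge\frac12p^{11a/2}|\gamma^{a+1}-1|$. Therefore
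$$
\log|\tau(p^a)|\ge\bigl(11a/2-1-12C\log(a+1)\bigr)\log p,
$$
and this exceeds $2a\log p$ once $a$ is larger than an absolute constant.
\end{proof}

Fix an even $a\le a_0$ and put $\kappa_j:=2\cos(\pi j/(a+1))$ for $1\le j\le a$. These numbers are distinct and nonzero, and $\kappa_{a+1-j}=-\kappa_j$. Formula \eqref{eq:rec} and the factorization of the Chebyshev polynomials give
\begin{equation}\label{eq:cheb}
\tau(p^a)=p^{11a/2}\prod_{j=1}^a(\xi-\kappa_j),\qquad\text{where}\qquad\xi:=|\tau(p)|/p^{11/2}.
\end{equation}
All the factors $\xi-\kappa_j$ except the smallest are bounded away from $0$. So, if $p^a$ is $\eta$-deficient, then for some $j$ we have
\begin{equation}\label{eq:close}
|\xi-\kappa_j|\ll p^{-(9/2-\eta)a}\le p^{-9+2\eta}.
\end{equation}
For $p$ large in terms of $\eta$, this forces $\kappa_j>0$ and $|\xi/\kappa_j-1|\le p^{-(9-3\eta)}$. The pair $(|\tau(p)|,p)$ is then counted by Proposition \ref{prop:count} with $\kappa=\kappa_j$ and $\omega=9-3\eta$. There are boundedly many pairs $(a,j)$, and each term of $W_\eta(z)$ is at most $a_0\log z$. The proposition follows.
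\qed

\subsection{Proof of Proposition \ref{prop:count}}

Put $\theta:=11/(2\omega)$, so that $11/18\le\theta\le11/17$. We may assume that $\varepsilon\le1/200$, and then $\theta+\varepsilon<0.653$. It is enough to show that, for large $Y$, there are $O(Y^{\theta+2\varepsilon})$ pairs with $Y\le y\le4Y$. Implied constants may depend on $\kappa$, $\omega$ and $\varepsilon$.

Let $T:=Y^{1/2}$. By an \emph{interval} we mean a closed interval $J$ obtained from $[T,2T]$ by repeated bisection, whose length is
$$
|J|=TY^{-\sigma}\qquad\text{with}\qquad0\le\sigma=\sigma(J)\le\theta+\varepsilon.
$$
We put $\mu=\mu(J):=\sqrt{\sigma/\theta}$ and
$$
R(J):=\bigl\{(\kappa t^{11}(1+w),\,t^2):\ t\in J,\ |w|\le Y^{-\omega}\bigr\},\qquad\|F\|_J:=\max_{R(J)}|F|.
$$
The pairs to be counted are integer points of $R([T,2T])$.

Give the monomial $x^iy^j$ the weight $11i/2+j$. The weight of a nonzero polynomial is the largest weight of its monomials. It is additive in products, and it is at least the total degree. Let $M_D$ be the number of monomials of weight at most $D$. For each integer $m\ge0$,
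\begin{equation}\label{eq:weights}
\text{there are }\ m/22+O(1)\ \text{ monomials of weight exactly }m/2.
\end{equation}
So, for $D\ge1$, we have $M_D=D^2/11+O(D)$, and the sum of the weights of these $M_D$ monomials is $\frac2{33}D^3+O(D^2)$.

If $t_0$ is the left endpoint of $J$, we write $t=t_0(1+u)$. Then $u$ runs over $[0,\rho]$ for some $\rho$ with $Y^{-\sigma}/2\le\rho\le Y^{-\sigma}$, and on $R(J)$ we have
\begin{equation}\label{eq:local}
x^iy^j=\kappa^it_0^{11i+2j}(1+u)^{11i+2j}(1+w)^i.
\end{equation}
We use two facts about real polynomials of bounded degree in a bounded number of variables. Both follow by rescaling to a fixed cube and using compactness.
\begin{itemize}
\item[(a)] The maximum of $|\sum f_{al}u^aw^l|$ on $[0,\rho]\times[-\rho',\rho']$ is $\gg\max|f_{al}|\rho^a\rho'^{\,l}$.
\item[(b)] On any product of compact real intervals, $\max|fg|\gg\max|f|\cdot\max|g|$.
\end{itemize}
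The constants here depend only on the degrees and the number of variables.

Let $\cV_D(J)$ be the maximum of $|\det(f_r(\mathbf b_s))|$, where the $f_r$ are the $M_D$ monomials of weight at most $D$ and $\mathbf b_1,\ldots,\mathbf b_{M_D}$ range over all real points of $R(J)$. Note that $\cV_0(J)=1$.

\begin{lemma}\label{lem:det}
There is an absolute constant $C_0$ such that, for all $D\ge1$ and all intervals $J$,
$$
\cV_D(J)\ll_DY^{\frac2{33}(1-\mu)D^3+C_0D^2}.
$$
\end{lemma}

\begin{proof}
Remove the factor $\kappa^it_0^{11i+2j}\ll_DY^{11i/2+j}$ from each column, and expand what remains of \eqref{eq:local} in powers of $u$ and $w$. The remaining determinant is a sum of $O_D(1)$ bounded multiples of determinants $\det(u_s^{a_r}w_s^{l_r})$. Such a determinant is zero unless the pairs $(a_r,l_r)$ are distinct, and it is always $O_D(Y^{-S})$, where $S:=\sum_r(\sigma a_r+\omega l_r)$.

For $\sigma>0$, a comparison of areas shows that at most $(X+\sigma+\omega)^2/(2\sigma\omega)$ pairs of nonnegative integers satisfy $\sigma a+\omega l\le X$. Since $2\sigma\omega=11\mu^2$ and $\sigma+\omega\le10$, the $r$th smallest value of $\sigma a+\omega l$, counted with multiplicity, is at least $\mu\sqrt{11r}-10$. This is also true for $\sigma=0$. Thus, for distinct pairs,
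$$
S\ge\tfrac23\mu\sqrt{11}\,M_D^{3/2}-10M_D=\tfrac2{33}\mu D^3+O(D^2).
$$
The factors removed contribute the exponent $\frac2{33}D^3+O(D^2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:small}
Let $G\in\Z[x,y]$ be nonconstant of weight $d\le D$, and let $Y$ be large in terms of $D$. If $\|G\|_J<1$, then $\sigma(J)>2/5$ and $d\ge11$.
\end{lemma}

\begin{proof}
For a real polynomial $F$ of weight at most $d$, write
$$
F\bigl((1+u)^{11}(1+w),(1+u)^2\bigr)=\sum f_{al}u^aw^l.
$$
Suppose that $E$ is a finite set of pairs, depending only on $d$, for which the linear map $F\mapsto(f_{al})_{(a,l)\in E}$ is injective. Since $G$ has integer coefficients, $F(x,y):=G(\kappa t_0^{11}x,t_0^2y)$ has a coefficient of size $\gg_DY^d$. For this $F$ we get $\max_E|f_{al}|\gg_DY^d$, and (a) gives
\begin{equation}\label{eq:lower}
\|G\|_J\gg_DY^{d-\max_E(\sigma a+\omega l)}.
\end{equation}

Any nonzero $F$ can be written as $(x^2-y^{11})^lF_1$ with $F_1$ not divisible by $x^2-y^{11}$. Then $F_1(t^{11},t^2)$ is a nonzero polynomial in $t$ of degree at most $2d-22l$, and the coefficient of $w^l$ in the expansion of $F$ is
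$$
2^l(1+u)^{22l}F_1\bigl((1+u)^{11},(1+u)^2\bigr).
$$
It vanishes at $u=0$ to order at most $2d-22l$. So we may take $E=\{(a,l):a+22l\le2d\}$. If $\sigma\le2/5$, then $\sigma a+\omega l\le\frac9{22}(a+22l)\le\frac9{11}d$ on $E$, and \eqref{eq:lower} contradicts $\|G\|_J<1$.

Suppose now that $d<11$, that is, $d\le21/2$. Then $l=0$. The nonzero polynomial $F(t^{11},t^2)$ has at most $M_d$ terms, so it vanishes at $t=1$ to order at most $M_d-1$. Thus we may take $E=\{(a,0):a\le M_d-1\}$. We have $M_d-1\le d$ for $1\le d\le5$, and $M_d-1=2d-5$ for $11/2\le d\le21/2$. In both cases, $\sigma(M_d-1)\le0.653(M_d-1)\le d-1/20$. Again \eqref{eq:lower} contradicts $\|G\|_J<1$.
\end{proof}

The next lemma counts points on a curve whose equation is not small on $R(J)$.

\begin{lemma}\label{lem:curve}
Let $G$ be a nonconstant irreducible element of $\Z[x,y]$ of weight $d\le D$, with coefficients at most $Y^B$ in absolute value. If $\|G\|_J\ge1$, then $G$ vanishes at $O_{B,D}(Y^{\delta+\varepsilon})$ integer points of $R(J)$, where
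$$
\delta:=\frac{11}{d}\max\{0,1-\mu(J)\}.
$$
\end{lemma}

\begin{proof}
Here the constants may also depend on $B$ and $D$. Let $G'$ be a nonzero partial derivative of $G$. By B\'ezout's theorem, $G$ and $G'$ have at most $d^2$ common zeros. At each of the other points to be counted, $G'$ takes a nonzero integer value of size at most $Y^{B'}$, where $B'=O(1)$.

Put $L:=Y^{\delta+\varepsilon}$, and take the first $\lfloor B'/\varepsilon\rfloor+1$ primes exceeding $L$. They are all $O(L)$, and their product exceeds $Y^{B'}$. So, at each remaining point, one of these primes $\ell$ does not divide the value of $G'$. Since $G$ is primitive, it has at most $d\ell=O(L)$ zeros modulo $\ell$. It therefore suffices to show that $\#\mathcal P=O(1)$, where $\mathcal P$ is the set of our points in one residue class modulo $\ell$ on which $G'\not\equiv0\pmod\ell$.

Let $H$ be a large integer, and suppose that $\#\mathcal P>Hd^2$. Fix $h$ with $1\le h\le H$, and put
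$$
M:=M_{(h-1)d},\qquad N=N_h:=M_{hd}-M_{(h-1)d}.
$$
Let $f_1,\ldots,f_M$ be the monomials of weight at most $(h-1)d$. By Gauss's lemma, the $\Z$-span of $Gf_1,\ldots,Gf_M$ consists of all the integer polynomials of weight at most $hd$ which are divisible by $G$ in $\Q[x,y]$. Hence there are $F_1,\ldots,F_N$ such that
\begin{equation}\label{eq:basis}
F_1,\ldots,F_N,\ Gf_1,\ldots,Gf_M
\end{equation}
is a $\Z$-basis of the integer polynomials of weight at most $hd$. A nontrivial rational linear combination of the $F_r$ is coprime to $G$, so it vanishes at no more than $hd^2<\#\mathcal P$ points of $\mathcal P$. Thus there are $\mathbf a_1,\ldots,\mathbf a_N\in\mathcal P$ for which the integer $\det(F_r(\mathbf a_s))$ is nonzero.

This integer is divisible by $\ell^{N(N-1)/2}$. Indeed, say that $G'=\partial G/\partial x$, the other case being symmetric, and fix $(x_0,y_0)\in\mathcal P$. By Hensel's lemma, $x$ is given on $\mathcal P$ by a power series in $y-y_0$ with coefficients in $\Z_\ell$, and then so is each $F_r$. When the determinant is expanded, only terms using $N$ distinct powers of $y-y_0$ survive. Since $\ell\mid y-y_0$ on $\mathcal P$, the divisibility follows.

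Now evaluate the basis \eqref{eq:basis} at $\mathbf a_1,\ldots,\mathbf a_N$ and at arbitrary real points $\mathbf b_1,\ldots,\mathbf b_M$ of $R(J)$. The matrix is block triangular, because $G(\mathbf a_s)=0$. The change of basis from the monomials is unimodular, so
$$
\cV_{hd}(J)\ge|\det(F_r(\mathbf a_s))|\cdot\prod_{s=1}^M|G(\mathbf b_s)|\cdot|\det(f_r(\mathbf b_s))|.
$$
Apply (b) in the $2M$ parameters $(t_s,w_s)$ of the points $\mathbf b_s$. It shows that these points can be chosen so that the product of the last two factors is $\gg_H\|G\|_J^M\,\cV_{(h-1)d}(J)$. As $\|G\|_J\ge1$, we obtain
$$
\cV_{hd}(J)\gg_HL^{N_h(N_h-1)/2}\,\cV_{(h-1)d}(J)\qquad(1\le h\le H).
$$
By \eqref{eq:weights}, $N_h=\frac2{11}d^2h+O(1)$, and so $\sum_{h\le H}N_h(N_h-1)/2=\frac2{363}d^4H^3+O(H^2)$. We combine these $H$ inequalities, starting from $\cV_0(J)=1$, and bound $\cV_{Hd}(J)$ by Lemma \ref{lem:det}. This gives
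$$
\tfrac2{363}(\delta+\varepsilon)d^4H^3\le\tfrac2{33}(1-\mu)d^3H^3+O(H^2)+O_H(1/\log Y).
$$
By the definition of $\delta$, we have $\frac2{363}\delta d^4\ge\frac2{33}(1-\mu)d^3$. Hence $\varepsilon H^3\ll H^2+O_H(1/\log Y)$. This is false if $H$ is a sufficiently large constant and $Y$ is large. Therefore $\#\mathcal P\le Hd^2=O(1)$.
\end{proof}

We can now complete the proof of Proposition \ref{prop:count}. Choose $\sigma_*\in[\theta+\varepsilon/2,\theta+\varepsilon]$ such that $Y^{\sigma_*}$ is a power of $2$. Cut $[T,2T]$ into the $Y^{\sigma_*}$ intervals $I$ with $\sigma(I)=\sigma_*$, and discard those for which $R(I)$ has no integer point.

Since $\mu(I)\ge\sqrt{1+\varepsilon/(2\theta)}>1$, Lemma \ref{lem:det} provides a constant $D$ such that $\cV_D(I)<1$ for all large $Y$. Consider the integer matrix of values of the $M_D$ monomials at the integer points of $R(I)$. Its minors of order $M_D$ all vanish, so its rank is less than $M_D$. By Cramer's rule, there is a nonzero $F_I\in\Z[x,y]$ of weight at most $D$, with coefficients of size $Y^{O(1)}$, which vanishes at all these points. It has at most $D$ nonconstant irreducible factors. By Gelfond's inequality for the height of a factor, their coefficients are also of size $Y^{O(1)}$. We distinguish two cases.

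\smallskip
\emph{Case 1: every such factor $G$ has $\|G\|_I\ge1$.} Lemma \ref{lem:curve}, with $\delta=0$, shows that $R(I)$ contains $O(Y^\varepsilon)$ integer points. These intervals contribute $O(Y^{\sigma_*+\varepsilon})$ in total.

\smallskip
\emph{Case 2: some such factor $G$ has $\|G\|_I<1$.} Let $J$ be the largest interval containing $I$ with $\|G\|_J<1$. Then $G$ vanishes at every integer point of $R(J)$. By Lemma \ref{lem:small}, $G$ has weight at least $11$ and $\sigma(J)>2/5$. So $J$ is one half of an interval $J'$ with $\sigma':=\sigma(J')\ge1/3$, and $\|G\|_{J'}\ge1$ by maximality. If $\sigma'\le\theta$, then
$$
1-\mu(J')=\frac{\theta-\sigma'}{\theta+\sqrt{\theta\sigma'}}\le\theta-\sigma',
$$
because $11/18+\sqrt{11/54}>1$. If $\sigma'>\theta$, then $\mu(J')>1$. In either event, Lemma \ref{lem:curve} applies to $G$ and $J'$ with $\delta\le\sigma_*-\sigma'$. The number of integer points of $R(J)$ is therefore
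$$
\ll Y^{\sigma_*-\sigma'+\varepsilon}=2Y^{\sigma_*+\varepsilon}\,|J|/T.
$$
Among the intervals $J$ obtained in this way, keep those which are maximal under inclusion. They cover all the intervals $I$ of Case 2. Their interiors are disjoint, so their lengths add up to at most $T$. Thus Case 2 also contributes $O(Y^{\sigma_*+\varepsilon})$.

\smallskip
Since $\sigma_*\le\theta+\varepsilon$, the total is $O(Y^{\theta+2\varepsilon})$, as required.
\qed

\subsection{Proof of Proposition \ref{prop:abc}}

Take $\eta=1/6$. It is enough to show that there are only finitely many $\eta$-deficient prime powers. Indeed, $W_\eta(z)$ is then bounded, and \eqref{eq:length} gives $k\ll\log z$ for $z=P(\Orb(n,k))\ge2$. By Lemma \ref{lem:baker}, we may fix the even exponent $a$. The finiteness is essentially \cite[Lemma 3]{LMS}, and we include a short proof.

The $abc$-conjecture implies the following \cite[Theorem 5]{Gra}. Let $f\in\Z[X,Z]$ be homogeneous with no repeated factor, and let $\varepsilon>0$. For coprime integers $X,Z$ with $f(X,Z)\ne0$, the product of the primes dividing $f(X,Z)$ is $\gg_{f,\varepsilon}\max\{|X|,|Z|\}^{\deg f-2-\varepsilon}$.

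By \eqref{eq:cheb}, $\tau(p^a)=H_a(\tau(p)^2,p^{11})$, where
$$
H_a(X,Z):=\prod_{j=1}^{a/2}(X-\kappa_j^2Z)\in\Z[X,Z].
$$
The form $f:=XZH_a(X,Z)$ has degree $a/2+2$ and no repeated factor. Put $g:=\gcd(\tau(p)^2,p^{11})$, $X:=\tau(p)^2/g$ and $Z:=p^{11}/g$. The Lehmer conjecture gives $f(X,Z)\ne0$. The product of the primes dividing $XZ$ is at most $2p^{13/2}$. Taking $\varepsilon=1/11$, we get $p^{13/2}|H_a(X,Z)|\gg Z^{a/2-1/11}$. Multiplying by $g^{a/2}$ and using $Z\le p^{11}$, we arrive at
$$
|\tau(p^a)|\gg p^{11a/2-15/2}\ge p^{7a/4}.
$$
So $p^a$ is not $\eta$-deficient when $p$ is large.
\qed

\subsection{Comments}

Two problems remain open under the Lehmer conjecture alone: the exponential bound of Proposition \ref{prop:abc}, and the conjecture of \cite{LMS} that every $n>1$ has an infinite orbit.

For the first problem, only the exponents $2$ and $4$ stand in the way. Indeed, if $a\ge6$ and $p^a$ is $\eta$-deficient, then \eqref{eq:close} gives $0<|\tau(p)^2/p^{11}-\kappa_j^2|\ll p^{-26}$. Since $26>2\cdot11$, Roth's theorem leaves only finitely many such $p$. So the $abc$-conjecture in Proposition \ref{prop:abc} can be replaced by the assumption that, for some $\eta>0$ and all large primes $p$,
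$$
|\tau(p^2)|\ge p^{2+\eta}\qquad\text{and}\qquad|\tau(p^4)|\ge p^{4+\eta}.
$$
Partial progress on these inequalities would also carry over. By \eqref{eq:length}, an estimate $W_\eta(z)\ll z^{\vartheta}$ for a single $\eta$ and some $\vartheta>0$ gives the exponent $1/\vartheta$ in Theorem \ref{thm:main}(i).

\end{document}
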